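\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\highlight}[1]{\par\medskip\noindent\textbf{\sffamily #1.}\ }
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\mn}{\mathit{min}}
\newcommand{\mx}{\mathit{max}}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}

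\title{A Uniform Proof of the Transfer Theorem\\ for the Separation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation problem for a logic asks whether some sentence holds on all words
of one given regular language and on no word of another. Place and Zeitoun
showed that, for the usual fragments of first-order logic, separation in the
presence of the successor relation reduces to separation without it. In their
proof and in its later version, one direction requires a separate argument for
each fragment.

We give one short argument for all fragments. Each long power in a word is
replaced by a power of order type $\omega+\omega^*$. First-order logic does not
notice the change, and the word falls apart into blocks that no successor edge
connects. The successor predicate can then be removed atom by atom, leaving the
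quantifier structure intact. We also prove the algebraic form of the theorem, for
every non-trivial variety of ordered monoids.
\end{abstract}

\section{Introduction}

Two decision problems are commonly used to measure how well a logic $\Fs$ on
words is understood. In the \emph{membership problem}, one is given a regular
language and must tell whether $\Fs$ defines it. In the \emph{separation
problem}, one is given two regular languages and must tell whether $\Fs$ defines
a superset of the first that avoids the second. Membership is the case where the
second language is the complement of the first.

\highlight{Motivation}
Full first-order logic defines the successor relation from the order. A fragment
with few variables or few quantifier alternations may be unable to do so. It then
comes in a weak variant $\Fs$ and a strong variant $\Fs^+$, the latter having
predicates for the successor and for the two end positions. The
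Straubing--Th\'erien and dot-depth hierarchies are related in this way. One would
like to solve problems for $\Fs$ only, and to obtain them for $\Fs^+$ by an
argument that does not depend on the fragment.

\highlight{State of the Art}
The first results of this kind were algebraic. Adding the successor usually turns
a variety $\V$ into the semidirect product $\V*\D$, which is the subject of the
delay theorem of Straubing~\cite{Str85} and Tilson~\cite{Til87}.
Steinberg~\cite{Ste01} proved a delay theorem for pointlike sets. Together with a
result of Almeida~\cite{Alm99}, it transfers separation from $\V$ to $\V*\D$ for
classes closed under complement.

Place and Zeitoun~\cite{PZ15} obtained an elementary reduction, based on
\emph{well-formed words}, which does not require closure under complement. They
proved it correct both for varieties and for a list of logical fragments. For the
fragments, the demanding step is to turn an $\Fs^+$ separator into an $\Fs$
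separator. They use one Ehrenfeucht--Fra\"iss\'e game for two-variable logic and
another for the alternation hierarchy, each with its own strategy and invariant,
and they leave a third case to the reader. Their later paper~\cite{PZ20}, which
also treats covering and $\omega$-words, proves the reduction for an abstract
operation on classes of languages. It remains to identify this operation with the
passage from $\Fs$ to $\Fs^+$, and as Place, Ramanathan and Weil point
out~\cite{PRW19}, that is again done fragment by fragment.

\highlight{Contributions}
We prove both forms of the theorem of~\cite{PZ15}, for the same reduction. The
new part is Section~\ref{sec:down}, where all the fragment-specific arguments are
replaced by a single translation of formulas.

The difficulty in that step is the following. A word is assembled from blocks,
and one wants to describe it by a formula that speaks about the blocks and has no
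successor predicate. But the last position of a block is adjacent to the first
position of the next one. We remove this adjacency by making the blocks infinite
on both sides, so that they have no such positions. That this change is harmless
is a textbook fact about \emph{full} first-order logic, so it is proved once,
without reference to any fragment. No game for a fragment and no algebraic
characterization of a fragment is used.

Several ingredients are borrowed, and we reprove them. Well-formed words and the
maps $\dn{\cdot}$ and $\up{\cdot}_N$ below are those of~\cite{PZ15}, where the
first map is traced back to~\cite{Str85,PS16}. Sections~\ref{sec:up}
and~\ref{sec:algebra} are condensed versions of arguments from~\cite{PZ15}, the
latter being an instance of the wreath product principle~\cite{Str85,PW02b}. That
$\omega+\omega^*$ resembles a long finite order is classical~\cite{Ros82}.
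Huschenbett and Kufleitner~\cite{HK14} used infinite powers to avoid bookkeeping
in games on $\omega$-terms, and powers of type $\omega+\omega^*$ occur in work of
Kufleitner and W\"achter~\cite{KW15}. Recording offsets in the syntax of a
formula is how Kufleitner and Lauser~\cite{KL12} treat inverse morphisms, in the
tradition of Feferman and Vaught~\cite{FV59}. What we add, and have not found
elsewhere, is the use of the gap in $\omega+\omega^*$ to eliminate the successor.

\highlight{Organization of the Paper}
Section~\ref{sec:prelims} defines the fragments and Section~\ref{sec:overview}
states the result. Section~\ref{sec:wf} describes the reduction, and
Section~\ref{sec:logic} proves it correct for logical fragments.
Sections~\ref{sec:tools} and~\ref{sec:algebra} deal with varieties.

\section{Preliminaries}\label{sec:prelims}

\highlight{Words, Languages}
Alphabets are finite and nonempty. As in~\cite{PZ15}, a language over $A$ is a
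subset of $A^+$. Positions are numbered from $1$, and $\varepsilon$ is the empty
word.

\highlight{Separation}
A language $K$ \emph{separates} $L$ from $L'$ when $L\subseteq K$ and
$K\cap L'=\emptyset$. If $K$ can be chosen in a class $\Cs$, then $L$ is
\emph{$\Cs$-separable} from $L'$.

\highlight{Logics}
First-order formulas quantify over the positions of a word. The \emph{weak} atoms
are $P_a(x)$ for $a\in A$, $x=y$ and $x<y$. The \emph{strong} atoms are these
together with $y=x+1$, $\mn(x)$ and $\mx(x)$, whose meanings are
\begin{equation}\label{eq:defs}
x<y\wedge\neg\exists z\,(x<z\wedge z<y),\qquad
\neg\exists z\ z<x,\qquad \neg\exists z\ x<z .
\end{equation}
We allow the constants $\top$ and $\bot$, and we push all negations down to the
atoms. The \emph{pattern} of a branch of a formula is the word over
$\{\exists,\forall\}$ read along that branch from the root. A \emph{fragment} is
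obtained by imposing any of the following restrictions on sentences.
\begin{itemize}
\item[(R1)] The predicate $<$ does not occur.
\item[(R2)] Variable names come from a fixed set with at least two elements.
\item[(R3)] For a fixed $n\ge1$, all patterns belong to
  $\exists^*\forall^*\exists^*\cdots$ with $n$ factors ($\Sigma_n$), or all belong
  to $\forall^*\exists^*\forall^*\cdots$ with $n$ factors ($\Pi_n$), or all belong
  to the union of these two sets ($\BS_n$).
\end{itemize}
The \emph{weak variant} $\Fs$ of the fragment uses weak atoms and the
\emph{strong variant} $\Fs^+$ uses strong atoms. The same symbols denote the
classes of languages they define. The usual prenexing rules show that (R3) gives
the familiar levels of the alternation hierarchy. All we need about (R3) is that
\emph{an allowed pattern remains allowed if we pass to a prefix or repeat its last
symbol}.

Figure~\ref{fig:frag} lists the fragments considered in~\cite{PZ15}. In its first
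two columns, $\mn$ and $\mx$ are left out of the name because they are definable
from $+1$.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Restriction & (R1) & (R2) & (R3) & (R3)\\\hline
$\Fs$ & $\FO(=)$ & $\FO^2(<)$ & $\Sigma_n(<)$ & $\BS_n(<)$\\\hline
$\Fs^+$ & $\FO(=,+1)$ & $\FO^2(<,+1)$ & $\Sigma_n(<,+1,\mn,\mx)$
        & $\BS_n(<,+1,\mn,\mx)$\\\hline
\end{tabular}
\caption{The main examples of fragments.}\label{fig:frag}
\end{figure}

\section{Overview of the Result}\label{sec:overview}

\begin{theorem}[Place and Zeitoun]\label{thm:transfer}
For every fragment, and in particular for those of Figure~\ref{fig:frag},
$\Fs^+$-separation reduces effectively to $\Fs$-separation.
\end{theorem}

Given $L$ and $L'$, the reduction computes two regular languages $\Lbb$ and
$\Lbb'$ over a new alphabet. Its correctness comes in two forms.
\begin{itemize}
\item Theorem~\ref{thm:logic} is about logical fragments, and yields
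  Theorem~\ref{thm:transfer}.
\item Theorem~\ref{thm:algebra} is the same statement with $\V$ and $\V*\D$ in
  place of $\Fs$ and $\Fs^+$.
\end{itemize}
Neither proof uses the other theorem. Both rely on a map $\dn{\cdot}$ sending
$L,L'$ into $\Lbb,\Lbb'$ and a map $\up{\cdot}_N$ going the other way. Separators
are transferred by taking inverse images.

\section{Tools for the Logical Approach: Well-Formed Words}\label{sec:wf}

\highlight{Semigroups}
For a finite semigroup $S$, we write $E(S)$ for its set of idempotents and $S^1$
for $S$ with a new identity $1$ adjoined. Every element of $S$ has an idempotent
power. A morphism $\alpha:A^+\to S$ \emph{recognizes} $L$ if
$L=\alpha^{-1}(\alpha(L))$. Given two regular languages, one can compute a
surjective morphism onto a finite semigroup recognizing both: take the product of
their syntactic morphisms and restrict to its image. Throughout the paper, and as
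in~\cite{PZ15}, $\alpha:A^+\to S$ is such a \emph{surjective} morphism, and $L,L'$
are languages that it recognizes.

\highlight{Well-Formed Words}
Consider the alphabet
\[
\Abb=(E(S)\cup\{1\})\times S\times(E(S)\cup\{1\}).
\]
(In~\cite{PZ15}, components equal to $1$ are not written.) A word of $\Abb^+$ is
\emph{well-formed} if it has the form
\begin{equation}\label{eq:wf}
\ub=(e_0,s_1,e_1)(e_1,s_2,e_2)\cdots(e_{m-1},s_m,e_m),\qquad
e_0=e_m=1,\quad e_1,\dots,e_{m-1}\in E(S).
\end{equation}
Let $\beta:\Abb^+\to S$ be the morphism with $\beta(e,s,f)=esf$. On the
word~\eqref{eq:wf}, it takes the value $s_1e_1s_2\cdots e_{m-1}s_m$. We set
\[
\Lbb=\{\ub\in\Abb^+\mid \ub\text{ is well-formed and }\beta(\ub)\in\alpha(L)\},
\]
and define $\Lbb'$ from $L'$ in the same way. Well-formedness only constrains the
two end letters and the pairs of consecutive letters. Hence $\Lbb$ and $\Lbb'$ are
regular, and can be computed from $L$ and $L'$.

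\section{Logical Approach}\label{sec:logic}

\begin{theorem}\label{thm:logic}
For every fragment, $L$ is $\Fs^+$-separable from $L'$ if and only if\/ $\Lbb$ is
$\Fs$-separable from $\Lbb'$.
\end{theorem}

Theorem~\ref{thm:transfer} follows at once. So does the transfer of membership
from~\cite{PZ15}.

\begin{corollary}\label{cor:memb}
If the set of well-formed words is definable in $\Fs$, then $L$ is definable in
$\Fs^+$ if and only if\/ $\Lbb$ is definable in $\Fs$.
\end{corollary}

\begin{proof}
Take $L'=A^+\setminus L$. The only language separating $L$ from $L'$ is $L$
itself. Moreover, $\Lbb$ and $\Lbb'$ partition the well-formed words, so
intersecting any separator of $\Lbb$ from $\Lbb'$ with the well-formed words gives
$\Lbb$. Now apply Theorem~\ref{thm:logic}.
\end{proof}

The next two subsections prove the two directions of Theorem~\ref{thm:logic}.

\subsection{\texorpdfstring{From $\Fs$-separation to $\Fs^+$-separation}{From F-separation to F+-separation}}
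\label{sec:up}

\highlight{Cutting a Word}
Let $d=|S|$, fix an order on $E(S)$, and let $w\in A^+$. For a position $x$, let
$v_x$ be the factor of length $\min(x,d)$ that ends at $x$. Call $x$ a \emph{cut}
if it is not the last position and $\alpha(v_x)e=\alpha(v_x)$ for some
$e\in E(S)$. The least such $e$ is the idempotent of the cut. Splitting $w$ after
each cut gives $w=w_1\cdots w_m$. Let $e_1,\dots,e_{m-1}$ be the idempotents of
the cuts, let $e_0=e_m=1$, and define the well-formed word
\[
\dn w=(e_0,\alpha(w_1),e_1)\cdots(e_{m-1},\alpha(w_m),e_m).
\]
If $x$ is the $i$-th cut, then $v_x$ is a suffix of $w_1\cdots w_i$, so
$\alpha(w_1\cdots w_i)e_i=\alpha(w_1\cdots w_i)$. Erasing the $e_i$ from left to
right shows that $\beta(\dn w)=\alpha(w)$. This gives the following fact.

\begin{fact}\label{fct:up}
If\/ $\Kbb$ separates $\Lbb$ from $\Lbb'$, then $\{w\mid\dn w\in\Kbb\}$ separates
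$L$ from $L'$.
\end{fact}

The \emph{output} of a position of $w$ is the $i$-th letter of $\dn w$ if the
position is the last one of $w_i$, and is $\varepsilon$ if it ends no $w_i$. Thus
$\dn w$ is the concatenation of the outputs. Write $\rho(v)$ for the suffix of $v$
of length $\min(|v|,2d)$. The \emph{view} of a position $x$ consists of $\rho(v)$,
where $v$ is the prefix of $w$ ending at $x$, and of one bit telling whether $x$
is last. There are finitely many views.

\begin{lemma}\label{lem:local}
The output of a position is a function of its view, independent of $w$.
\end{lemma}

\begin{proof}
We first show that $|w_i|\le d$. Otherwise, two of the first $d+1$ nonempty
prefixes of $w_i$, say $p$ and $pq$ with $q\neq\varepsilon$, have the same image.
Then $\alpha(p)e=\alpha(p)$ for the idempotent power $e$ of $\alpha(q)$. Let $x$
be the last position of $p$ in $w$. As $|p|\le d$, the word $p$ is a suffix of
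$v_x$. So $x$ is a cut strictly inside $w_i$, which is impossible.

Now the view of a position $x$ tells which of $x-d,\dots,x$ are positions, which
of them are cuts, and with what idempotents. It therefore tells whether $x$ ends
some $w_i$ and, since $|w_i|\le d$, it then determines $e_{i-1}$, $w_i$ and $e_i$.
\end{proof}

By Fact~\ref{fct:up}, the next proposition proves the ``if'' direction of
Theorem~\ref{thm:logic}.

\begin{proposition}\label{prop:up}
For every $\Fs$ sentence $\psi$ over $\Abb$, there is an $\Fs^+$ sentence
$\varphi$ over $A$ such that $w\models\varphi$ if and only if $\dn w\models\psi$,
for all $w\in A^+$.
\end{proposition}

\begin{proof}
Each view is described by an existential formula that has two variable names and
does not use $<$. It walks left from $x$ and checks the labels, as in
\[
P_c(x)\wedge\exists y\,\bigl(x=y+1\wedge P_b(y)\wedge
\exists x\,(y=x+1\wedge P_a(x))\bigr)
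\]
for the factor $abc$. One adds $\mn$ at the leftmost position if the factor is
shorter than $2d$, and one adds $\mx(x)$ or $\neg\mx(x)$ at the start. By
Lemma~\ref{lem:local}, any property of the output of $x$ is a disjunction of such
formulas. Negating the formula for the opposite property gives a universal
definition as well.

The positions with nonempty output, labeled by their outputs, form a copy of
$\dn w$. So we obtain $\varphi$ from $\psi$ by relativizing all quantifiers to
these positions, and by replacing $P_\ab(x)$ and $\neg P_\ab(x)$ with ``the output
of $x$ is $\ab$'' and ``the output of $x$ is not $\ab$''. For each inserted test,
use the existential definition if the nearest quantifier above it is $\exists$,
and the universal one if it is $\forall$. Every new pattern then comes from a
prefix of an old one by repeating its last symbol, so (R3) is preserved. The tests
also respect (R1) and (R2).
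\end{proof}

\subsection{\texorpdfstring{From $\Fs^+$-separation to $\Fs$-separation}{From F+-separation to F-separation}}
\label{sec:down}

\highlight{Expanding a Well-Formed Word}
For each $s\in S$, choose $\hat s\in A^+$ with $\alpha(\hat s)=s$, and put
$\hat 1=\varepsilon$. For $\ub$ as in~\eqref{eq:wf} and $N\ge1$, let
\[
\up\ub_N=\hat s_1\,\hat e_1^{\,N}\,\hat s_2\cdots\hat e_{m-1}^{\,N}\,\hat s_m .
\]
The $e_i$ being idempotent, we have $\alpha(\up\ub_N)=\beta(\ub)$. This gives the
counterpart of Fact~\ref{fct:up}.

\begin{fact}\label{fct:down}
Let $K$ separate $L$ from $L'$ and let $N\ge1$. If the well-formed words in
$\Kbb\subseteq\Abb^+$ are exactly those $\ub$ with $\up\ub_N\in K$, then $\Kbb$
separates $\Lbb$ from $\Lbb'$.
\end{fact}

We now allow infinite words, meaning arbitrary linear orders labeled by $A$.
Formulas are evaluated on them as before, with the strong atoms given
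by~\eqref{eq:defs}. For a finite word $v$ and a linear order $I$, let $v^I$ be the
concatenation of copies of $v$ indexed by $I$. Thus $v^\omega=vvv\cdots$ and
$v^{\omega^*}=\cdots vvv$, and $v^{\omega+\omega^*}$ is the first followed by the
second. The \emph{block} of a letter $(e,s,f)\in\Abb$ is the word
\[
\hat e^{\,\omega^*}\,\hat s\,\hat f^{\,\omega}.
\]
Let $\up\ub_\infty$ be the concatenation of the blocks of the letters of $\ub$.
For instance, $\ub=(1,r,e)(e,s,f)(f,t,1)$ gives
\[
\up\ub_\infty=
\underbrace{\hat r\;\hat e\hat e\hat e\cdots}_{(1,r,e)}\quad
\underbrace{\cdots\hat e\hat e\hat e\;\hat s\;\hat f\hat f\hat f\cdots}_{(e,s,f)}\quad
\underbrace{\cdots\hat f\hat f\hat f\;\hat t}_{(f,t,1)} .
\]
In general, $\up\ub_\infty$ is $\up\ub_N$ with each exponent $N$ replaced by
$\omega+\omega^*$.

\begin{lemma}\label{lem:long}
For every first-order sentence $\varphi$ with strong atoms, there is $N\ge1$ such
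that $\up\ub_N\models\varphi$ if and only if $\up\ub_\infty\models\varphi$, for
all well-formed $\ub$.
\end{lemma}

\begin{proposition}\label{prop:down}
For every $\Fs^+$ sentence $\varphi$ over $A$, there is an $\Fs$ sentence $\psi$
over $\Abb$ such that $\up\ub_\infty\models\varphi$ if and only if
$\ub\models\psi$, for all well-formed $\ub$.
\end{proposition}

These two statements complete the proof of Theorem~\ref{thm:logic}. Indeed, if
$\varphi$ defines a separator of $L$ from $L'$, then $\psi$ defines a separator of
$\Lbb$ from $\Lbb'$ by Fact~\ref{fct:down}. We begin with the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Let $Z$ be the disjoint union, over all letters of $\Abb$, of the sets of
positions of their blocks. For $p\in Z$, let $\ab(p)$ be the letter whose block
contains $p$. A position of $\up\ub_\infty$ is then a pair $(i,p)$, where $i$ is a
position of $\ub$ with label $\ab(p)$.

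The block of $(e,s,f)$ has a first position only when $e=1$, and a last position
only when $f=1$. In a well-formed word, this happens only for the first letter and
for the last letter, respectively. Therefore:
\begin{itemize}
\item[$(*)$] Consecutive positions of $\up\ub_\infty$ lie in the same block, and
$(i,p)$ is first (last) in $\up\ub_\infty$ exactly when $p$ is first (last) in its
block.
\end{itemize}

We let the variables range over the component $i$, and we record the component $p$
in the syntax. For a formula $\chi$ and a map $\sigma$ from its free variables to
$Z$, define $\chi_\sigma$ by the rules below. Here $p=\sigma(x)$, $q=\sigma(y)$,
and $[C]$ stands for $\top$ if $C$ is true and for $\bot$ otherwise.
\begin{align*}
P_a(x)_\sigma&:\quad[\,p\text{ has label }a\,]\\
\mn(x)_\sigma&:\quad[\,p\text{ is first in its block}\,]\\
\mx(x)_\sigma&:\quad[\,p\text{ is last in its block}\,]\\
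(x=y)_\sigma&:\quad x=y\wedge[\,p=q\,]\\
(y=x+1)_\sigma&:\quad x=y\wedge[\,q\text{ is the successor of }p\text{ in a block}\,]\\
(x<y)_\sigma&:\quad x<y\vee(x=y\wedge[\,p\text{ precedes }q\text{ in a block}\,])\\
(\exists x\,\chi)_\sigma&:\quad\textstyle\exists x\,\bigvee_{r\in Z}
   \bigl(P_{\ab(r)}(x)\wedge\chi_{\sigma[x\mapsto r]}\bigr)\\
(\forall x\,\chi)_\sigma&:\quad\textstyle\forall x\,\bigwedge_{r\in Z}
   \bigl(\neg P_{\ab(r)}(x)\vee\chi_{\sigma[x\mapsto r]}\bigr).
\end{align*}
The translation commutes with $\wedge$, $\vee$ and the negation of atoms, and it
fixes $\top$ and $\bot$.

Although $Z$ is infinite, these are finite formulas. Indeed, by induction on
$\chi$, only finitely many formulas $\chi_\sigma$ arise as $\sigma$ varies. This
is clear for atoms and Boolean connectives. For a quantifier, the terms of the
disjunction or conjunction are drawn from a finite set that does not depend on
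$\sigma$. We list each term once, in a fixed order, so the result is determined by
a subset of that set.

Suppose each free variable $x$ of $\chi$ is given a position $i_x$ of $\ub$ with
label $\ab(\sigma(x))$. Then
\[
\ub\models\chi_\sigma\ \text{ under }x\mapsto i_x
\quad\Longleftrightarrow\quad
\up\ub_\infty\models\chi\ \text{ under }x\mapsto(i_x,\sigma(x)).
\]
This is another induction on $\chi$. For $+1$, $\mn$ and $\mx$, it is $(*)$. For
the other atoms, it is the definition of concatenation. For a quantifier, it says
that choosing a position of $\up\ub_\infty$ means choosing a pair $(i,r)$ such
that $i$ has label $\ab(r)$.

Let $\psi$ be the translation of $\varphi$ under the empty map. It has only weak
atoms, it uses $<$ only if $\varphi$ does, it has no new variable names, and its
patterns are prefixes of patterns of $\varphi$. Hence $\psi$ is an $\Fs$ sentence.
\end{proof}

Lemma~\ref{lem:long} is standard~\cite[Chapter~6]{Ros82}, and we include its proof
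for completeness. It uses the ordinary $k$-round game on two labeled orders. In
each round, Spoiler picks a point in either order and Duplicator picks one in the
other. She wins if the chosen pairs respect labels, equality and order. By
Ehrenfeucht's theorem~\cite{Ehr61}, if she has a winning strategy, then the two
orders satisfy the same $\FO(<)$ sentences of quantifier rank at most $k$.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Call an order \emph{$k$-long} if it has type $\omega+\omega^*$, or is finite with
at least $2^k-1$ points. We claim that Duplicator wins the $k$-round game on any
two $k$-long orders. This is trivial for $k=0$. In a $(k+1)$-long order, at least
one side of each point is $k$-long, and a side that is not $k$-long is finite. If
Spoiler's first point has such a short side, Duplicator picks the point with the
same number of points on that side. Otherwise she picks the $2^k$-th point, both
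of whose sides are $k$-long. The two left sides are now isomorphic or both
$k$-long, and so are the two right sides. She wins by playing on the two sides
separately.

Use~\eqref{eq:defs} to rewrite $\varphi$ in $\FO(<)$, let $k$ be the resulting
quantifier rank, and let $N=2^k$. For a finite word $v$ and any words $X,Y$,
Duplicator wins the $k$-round game on $Xv^NY$ and $Xv^{\omega+\omega^*}Y$. She
copies the moves made in $X$ and $Y$. She answers a move in a copy of $v$ at the
same offset, in the copy that the claim provides. So the $m-1$ exponents of
$\up\ub_N$ can be replaced by $\omega+\omega^*$ one after another without changing
the truth value of $\varphi$.
\end{proof}

\section{Tools for the Algebraic Approach: Varieties}\label{sec:tools}

\highlight{Varieties}
An \emph{ordered} semigroup or monoid carries a partial order compatible with its
product. It \emph{recognizes} the inverse images of its upward closed subsets
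under morphisms. A \emph{variety} is a class of finite ordered semigroups, or of
finite ordered monoids, closed under finite direct products, substructures and
images under monotone morphisms. It is \emph{non-trivial} if some member has at
least two elements. We identify a variety with the class of languages that its
members recognize. Thanks to direct products, this class is closed under finite
unions and intersections.

\highlight{Semidirect Product}
Let $M$ be an ordered monoid. We write it additively, with identity $0$, without
assuming commutativity. An \emph{action} of an ordered semigroup $T$ on $M$ is a
map $(t,z)\mapsto t\cdot z$ from $T^1\times M$ to $M$, monotone in both arguments,
such that
\[
1\cdot z=z,\qquad t\cdot(t'\cdot z)=(tt')\cdot z,\qquad t\cdot0=0,\qquad
t\cdot(z+z')=t\cdot z+t\cdot z'.
\]
The \emph{semidirect product} $M*T$ is $M\times T$, ordered componentwise, with
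$(z,t)(z',t')=(z+t\cdot z',\,tt')$.

The variety $\D$ consists of the finite ordered semigroups in which $te=e$ for
every element $t$ and every idempotent $e$. For a variety $\V$ of ordered monoids,
$\V*\D$ is the variety generated by the products $M*T$ with $M\in\V$ and $T\in\D$.
Each of its members is a quotient of an ordered subsemigroup of one such
product~\cite[Proposition~3.5]{PW02a}. Hence a language is in $\V*\D$ exactly when
some such $M*T$ recognizes it.

\section{Algebraic Approach}\label{sec:algebra}

\begin{theorem}\label{thm:algebra}
Let $\V$ be a non-trivial variety of ordered monoids. Then $L$ is
$(\V*\D)$-separable from $L'$ if and only if\/ $\Lbb$ is $\V$-separable from
$\Lbb'$.
\end{theorem}

Together with Theorem~\ref{thm:logic}, this recovers in one step the
correspondences between strong variants and semidirect products, which~\cite{PZ15}
collects from the literature for each fragment.

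\begin{corollary}\label{cor:vd}
If $\Fs$ and a non-trivial variety $\V$ define the same languages over every
alphabet, then so do $\Fs^+$ and $\V*\D$.
\end{corollary}

\begin{proof}
Let $L$ be regular and $L'=A^+\setminus L$. By Theorems~\ref{thm:logic}
and~\ref{thm:algebra}, each of $L\in\Fs^+$ and $L\in\V*\D$ is equivalent to the
$\V$-separability of $\Lbb$ from $\Lbb'$.
\end{proof}

We now prove Theorem~\ref{thm:algebra}, using the same two maps as before.

\subsection{\texorpdfstring{From $(\V*\D)$-separation to $\V$-separation}{From (V*D)-separation to V-separation}}

Suppose that $\delta^{-1}(F)$ separates $L$ from $L'$, where $\delta:A^+\to M*T$
is a morphism, $M\in\V$, $T\in\D$ and $F$ is upward closed. Write
$\delta(w)=(\mu(w),\tau(w))$. Then $\tau$ is a morphism and
$\mu(vw)=\mu(v)+\tau(v)\cdot\mu(w)$.

Choose $N\ge1$ such that all $N$-th powers in $T$ are idempotent. Put
$t_e=\tau(\hat e^N)$ for $e\in E(S)$, and $t_1=1$. Since $T\in\D$, for
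$e\in E(S)$ the morphism $\tau$ sends every word ending in $\hat e^N$ to $t_e$.
Hence, for $\ub$ as in~\eqref{eq:wf},
\[
\delta(\up\ub_N)=\Bigl(\ \sum_{i=1}^m t_{e_{i-1}}\cdot\mu(\hat s_i\hat e_i^{\,N}),
\quad t_{e_{m-1}}\tau(\hat s_m)\Bigr).
\]
The first component is $g(\ub)$, where $g:\Abb^*\to M$ is the morphism with
$g(e,s,f)=t_e\cdot\mu(\hat s\hat f^N)$. The second depends only on the last letter
of $\ub$. For each \emph{final} letter $\cb=(e,s,1)$, let
$F_\cb=\{z\in M\mid(z,t_e\tau(\hat s))\in F\}$, which is upward closed. If $\ub$
ends in $\cb$, then $\delta(\up\ub_N)\in F$ if and only if $g(\ub)\in F_\cb$.

It remains to detect the last letter. As $\V$ is non-trivial, some $M'\in\V$ has
elements $p\not\le q$. Let $h_\cb:\Abb^*\to M'$ be the morphism sending $\cb$ to
$p$, the other final letters to $q$, and all remaining letters to the identity. A
well-formed word contains exactly one final letter, so it ends in $\cb$ if and only
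if its image under $h_\cb$ is at least $p$. The language
\[
\Kbb=\bigcup_{\cb\text{ final}}\
\bigl(g^{-1}(F_\cb)\cap h_\cb^{-1}(\{z\mid z\ge p\})\bigr)
\]
is in $\V$, and it separates $\Lbb$ from $\Lbb'$ by Fact~\ref{fct:down}.

\subsection{\texorpdfstring{From $\V$-separation to $(\V*\D)$-separation}{From V-separation to (V*D)-separation}}

Suppose that $g^{-1}(F)$ separates $\Lbb$ from $\Lbb'$, where $g:\Abb^*\to M$ is a
morphism, $M\in\V$ and $F$ is upward closed. Let $W=\rho(A^+)$ be the set of
nonempty words of length at most $2d$, ordered by equality, with the product
$(v,v')\mapsto\rho(vv')$. Then $\rho$ is a morphism onto $W$. The idempotents of
$W$ are its words of length $2d$, so $W\in\D$. For $v\in W$, let $\lambda(v)$ and
$\lambda'(v)$ be the outputs that Lemma~\ref{lem:local} assigns to the views
$(v,\text{not last})$ and $(v,\text{last})$.

The direct power $M^{W^1}$ belongs to $\V$, and $W$ acts on it by
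$(v\cdot f)(r)=f(rv)$, the product $rv$ being taken in $W^1$. Define
$f_0\in M^{W^1}$ by $f_0(1)=0$ and $f_0(v)=g(\lambda(v))$ for $v\in W$. Let
$\delta:A^+\to M^{W^1}*W$ be the morphism with $\delta(a)=(f_0,a)$. If the
nonempty proper prefixes of $w$ are $p_1,\dots,p_\ell$ in increasing order, then
\[
\delta(w)=(f,\rho(w)),\qquad\text{where }
f=f_0+\rho(p_1)\cdot f_0+\dots+\rho(p_\ell)\cdot f_0 .
\]
Since $\dn w=\lambda(\rho(p_1))\cdots\lambda(\rho(p_\ell))\,\lambda'(\rho(w))$,
evaluating $f$ at $1$ gives $g(\dn w)=f(1)+g(\lambda'(\rho(w)))$. So
$\{w\mid g(\dn w)\in F\}$ is the inverse image under $\delta$ of the upward closed
set $\{(f,v)\mid f(1)+g(\lambda'(v))\in F\}$. This language is thus in $\V*\D$,
and it separates $L$ from $L'$ by Fact~\ref{fct:up}. This proves
Theorem~\ref{thm:algebra}.\qed

\section{Conclusion}

The logical transfer theorem rests on two translations of formulas. One simulates
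$\dn w$ inside $w$ by local tests. The other simulates $\up\ub_\infty$ inside
$\ub$, and it needs no successor because no successor edge leaves a block. Neither
translation depends on the fragment. In particular, the proof applies as it stands
when restrictions are combined, as in the alternation hierarchy inside two-variable
logic. We have not considered the extensions to covering and to $\omega$-words
obtained in~\cite{PZ20}.

\begin{thebibliography}{99}\small

\bibitem{Alm99} J.~Almeida. Some algorithmic problems for pseudovarieties.
\emph{Publ. Math. Debrecen} 54, 1999.

\bibitem{Ehr61} A.~Ehrenfeucht. An application of games to the completeness
problem for formalized theories. \emph{Fund. Math.} 49, 1961.

\bibitem{FV59} S.~Feferman and R.~L.~Vaught. The first order properties of
products of algebraic systems. \emph{Fund. Math.} 47, 1959.

\bibitem{HK14} M.~Huschenbett and M.~Kufleitner. Ehrenfeucht--Fra\"iss\'e games
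on omega-terms. \emph{STACS}, 2014. arXiv:1310.3195.

\bibitem{KL12} M.~Kufleitner and A.~Lauser. Lattices of logical fragments over
words. \emph{ICALP}, 2012. arXiv:1202.3355.

\bibitem{KW15} M.~Kufleitner and J.~Ph.~W\"achter. The word problem for
omega-terms over the Trotter--Weil hierarchy. arXiv:1509.05364, 2015.

\bibitem{PW02a} J.-\'E.~Pin and P.~Weil. Semidirect products of ordered
semigroups. \emph{Comm. Algebra} 30, 2002.

\bibitem{PW02b} J.-\'E.~Pin and P.~Weil. The wreath product principle for ordered
semigroups. \emph{Comm. Algebra} 30, 2002.

\bibitem{PRW19} T.~Place, V.~Ramanathan and P.~Weil. Covering and separation for
logical fragments with modular predicates. \emph{Log. Methods Comput. Sci.} 15(2),
2019. arXiv:1804.08883.

\bibitem{PS16} T.~Place and L.~Segoufin. Decidable characterization of
$\FO^2(<,+1)$ and locality of DA. Preprint.

\bibitem{PZ15} T.~Place and M.~Zeitoun. A transfer theorem for the separation
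problem. arXiv:1501.00569, 2015. Conference version: Separation and the successor
relation, \emph{STACS}, 2015.

\bibitem{PZ20} T.~Place and M.~Zeitoun. Adding successor: a transfer theorem for
separation and covering. \emph{ACM Trans. Comput. Log.} 21(2), 2020.
arXiv:1709.10052.

\bibitem{Ros82} J.~G.~Rosenstein. \emph{Linear Orderings}. Academic Press, 1982.

\bibitem{Ste01} B.~Steinberg. A delay theorem for pointlikes.
\emph{Semigroup Forum} 63, 2001.

\bibitem{Str85} H.~Straubing. Finite semigroup varieties of the form $\V*\D$.
\emph{J. Pure Appl. Algebra} 36, 1985.

\bibitem{Til87} B.~Tilson. Categories as algebra: an essential ingredient in the
theory of monoids. \emph{J. Pure Appl. Algebra} 48, 1987.

\end{thebibliography}
\end{document}
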